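\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hj}{\hat\jmath}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{The sharp threshold and the critical window for\\ noise sensitivity of Wigner eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resample $k$ randomly chosen entries of an $N\times N$ Wigner matrix, and compare the $j$-th eigenvector before and after. Put $k_j=N^{5/3}\min(j,N+1-j)^{-2/3}$. We show that the two vectors are asymptotically collinear if and only if $k/k_j\to0$, and asymptotically orthogonal if and only if $k/k_j\to\infty$. When $k$ is of order $k_j$, the law of their overlap is universal. This holds for every index $j$ if the diagonal entries have positive variance, and for $\min(j,N+1-j)\le N^{1-c}$ otherwise. For the top eigenvector and $k/N^{5/3}\to\tau$, the overlap converges in law to a limit that we construct from the Airy line ensemble with $\beta=1$.
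\end{abstract}

\section{Introduction}

This paper determines how many entries of a Wigner matrix must be resampled to move a given eigenvector. Let $X=(X_{ab})$ be a real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent and centered. We call $X$ a \emph{Wigner matrix} if
\[
\E X_{ab}^2=1\quad(a\ne b),\qquad \E X_{aa}^2=\sigma_0^2,\qquad \E\exp(|X_{ab}|^\delta)\le1/\delta\quad(a\le b).
\]
The constants $\delta>0$ and $\sigma_0\ge0$ are fixed. The laws of the entries may depend on the position and on $N$, and may be discrete. Limits are taken as $N\to\infty$ unless stated otherwise.

List the $n=N(N+1)/2$ positions $(a,b)$, $a\le b$, in a uniformly random order $e_1,\dots,e_n$. Let $X'$ be a copy of $X$, with $X$, $X'$ and the order independent. The symmetric matrix $X^{[k]}$ agrees with $X'$ at $e_1,\dots,e_k$ and with $X$ at the other positions. We write $\lambda_1(A)\ge\dots\ge\lambda_N(A)$ for the eigenvalues of a symmetric matrix $A$, and $v_1(A),\dots,v_N(A)$ for orthonormal eigenvectors chosen by a fixed measurable rule. Our subject is the overlap of $v_j=v_j(X)$ and $v_j^{[k]}=v_j(X^{[k]})$. The relevant scales are
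\[
\hj=\min(j,N+1-j),\qquad \Delta_j=N^{-1/6}\hj^{\,-1/3},\qquad k_j=N^2\Delta_j^2=N^{5/3}\hj^{\,-2/3}.
\]
Here $\Delta_j$ is the order of the eigenvalue spacing near $\lambda_j$. We prove that the transition takes place at $k\asymp k_j$, with no logarithmic correction on either side, and we describe the overlap inside this window.

\subsection*{Related work and proof technique}

Noise sensitivity was introduced for Boolean functions by Benjamini, Kalai and Schramm \cite{BKS}. Chatterjee \cite{Cha} related it to superconcentration, and showed that the top eigenvector of the Gaussian Unitary Ensemble (GUE) decorrelates under an Ornstein--Uhlenbeck perturbation of duration $t\gg N^{-1/3}$. The model above is due to Bordenave, Lugosi and Zhivotovskiy \cite{BLZ}. They proved that $v_1$ and $v_1^{[k]}$ are asymptotically orthogonal for $k\gg N^{5/3}$, and asymptotically collinear for $k\le N^{5/3}(\log N)^{-c\log\log N}$. They also predicted a threshold $k_jN^{o(1)}$ for the $j$-th eigenvector. Versions for sparse and for sample covariance matrices were obtained by Bordenave and Lee \cite{BL} and by Wang \cite{Wang}.

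The closest later work is that of Zhu and Kunisky \cite{ZK}. For sub-Gaussian entries with densities, they prove asymptotic orthogonality for every $j$, provided that $k\gg k_j(\log N)^{C\log\log N}$ when $\hj\ge2$. They also allow variance profiles and block resampling, which we do not consider. Their theorems do not address collinearity or the critical window. Decorrelation of eigenvectors under deterministic deformations and along the minor process is studied in \cite{CEHK} and \cite{BCEHK}. The latter paper predicts a universal overlap distribution at the critical scale of the minor process.

Estimates that hold with overwhelming probability lose a factor $N^{o(1)}$, so they cannot locate the threshold up to constants. We use them only in error terms that have a power of $N$ to spare. The main terms are controlled by three estimates without such a loss. The first is a maximal inequality for resampling, obtained from a forward and a backward martingale in the manner of Lyons and Zheng \cite{LZ}. Two such martingales also appear in the resolvent expansion of \cite{BLZ}. The second gives the order of the mean gap of the Gaussian Orthogonal Ensemble (GOE) at every index, through a monotonicity property of interlacing gaps. The third shows that, on the critical time scale, the eigenvector moment flow of Bourgade and Yau \cite{BY} stays among a bounded number of indices.

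The passage from Wigner matrices to the GOE follows the dynamical approach of Erd\H os, Schlein and Yau \cite{ESY} and the moment matching method of Tao and Vu \cite{TV}. Its main external inputs are the local semicircle law \cite{EYY} and the homogenization theorem of Landon and Xian \cite{LX}.

\subsection*{Results}

Let $j=j(N)$ and $k=k(N)\le n$ be arbitrary sequences. We assume throughout that
\begin{equation}\label{eq:A}
\sigma_0>0\qquad\text{or}\qquad \hj\le N^{1-c}\ \text{ for some fixed }c>0 .
\end{equation}
For the top eigenvector this is no restriction.

\begin{theorem}\label{thm:threshold}
Let $X$ be a Wigner matrix and assume \eqref{eq:A}.
\begin{enumerate}
\item[(i)] $\E|\inr{v_j,v_j^{[k]}}|\to0$ if and only if $k/k_j\to\infty$.
\item[(ii)] $\E|\inr{v_j,v_j^{[k]}}|\to1$ if and only if $k/k_j\to0$. In that case we also have
\[
\E\max_{l\le k}\min_{\pm}\|v_j\pm v_j^{[l]}\|_2\to0 .
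\]
\end{enumerate}
\end{theorem}

To describe the window, let $B$ be the symmetric matrix Brownian motion for which $B(1)$ is a GOE matrix, with variance $1$ off the diagonal and $2$ on it. Let $G$ be the stationary solution of
\begin{equation}\label{eq:OU}
dG=-G\,dt+\sqrt2\,dB ,
\end{equation}
and put $\mu_i(t)=\lambda_i(G(t))$ and $u_i(t)=v_i(G(t))$. Each $G(t)$ is a GOE matrix.

\begin{theorem}\label{thm:univ}
Let $X$ be a Wigner matrix and assume \eqref{eq:A}. Suppose that $k=O(k_j)$, and put $s=-\log(1-k/n)$. Then, for every continuous $h:[0,1]\to\R$,
\[
\E h\big(\inr{v_j,v_j^{[k]}}^2\big)-\E h\big(\inr{u_j(0),u_j(s)}^2\big)\to0 .
\]
\end{theorem}

At the edge we identify the limit. The processes $N^{1/6}(\mu_i(tN^{-1/3})-2\sqrt N)$, $i\ge1$, converge jointly in finite-dimensional distributions to continuous processes $\cA_i(t)$, which form the Airy line ensemble with $\beta=1$; see Sodin \cite{Sod} and Landon \cite{Lan}. Almost surely these curves do not meet, as we check in Section \ref{sec:edge}. Let $W_{il}=W_{li}$, $i<l$, be independent standard Brownian motions, independent of $\cA$. For $M\ge j$, let $z^M(t)\in\R^M$ start from the $j$-th coordinate vector and solve the linear equation
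\begin{equation}\label{eq:flow}
dz_i=\sum_{l\le M,\ l\ne i}\left(\frac{\sqrt2\,z_l\,dW_{il}}{\cA_i-\cA_l}-\frac{z_i\,dt}{(\cA_i-\cA_l)^2}\right),\qquad 1\le i\le M .
\end{equation}

\begin{theorem}\label{thm:edge}
Fix $j\ge1$ and $0<\tau<\infty$. As $M\to\infty$, the law of $z_j^M(2\tau)^2$ converges weakly to a probability measure $\nu_{j,\tau}$ on $[0,1]$. For every Wigner matrix, if $k/N^{5/3}\to\tau$, then $\inr{v_j,v_j^{[k]}}^2$ converges in law to $\nu_{j,\tau}$. The mean $\bar\nu_j(\tau)$ of $\nu_{j,\tau}$ lies strictly between $0$ and $1$, and
\begin{equation}\label{eq:profile}
8\int_0^\tau\bar\nu_j(r)\,dr=\E\big(\cA_j(2\tau)-\cA_j(0)\big)^2 .
\end{equation}
\end{theorem}

The following informal picture may guide the reader. The squared gradient of the projection $v_jv_j^\top$ is of order $\sum_{l\ne j}(\lambda_l-\lambda_j)^{-2}$, which is typically of order $\Delta_j^{-2}$. Resampling a fraction $k/n\ll\Delta_j^2$ of the entries should therefore leave the projection in place. In the other direction, earlier proofs bound the overlap through the variance of $\lambda_j$. That variance is expected to be of order $\Delta_j^2\log(1+\hj)$, which is too large. We subtract from $\lambda_j$ the average of a few neighbouring eigenvalues. This removes the logarithm and changes the gradient very little.

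\medskip
\noindent{\bf Remark.} Condition \eqref{eq:A} is present because the theorem of \cite{LX} assumes that all entries have positive variance. We expect that it can be dropped, but we do not prove this. When $\hj\to\infty$, Theorem \ref{thm:univ} gives universality in the window, but we do not prove that the overlap has a limit law.
\medskip

Section \ref{sec:general} contains two general lemmas on noise, and Section \ref{sec:rm} states the random matrix estimates. Theorems \ref{thm:threshold}, \ref{thm:univ} and \ref{thm:edge} are proved in Sections \ref{sec:threshold}, \ref{sec:univ} and \ref{sec:edge}. The lemmas are proved in subsections that follow the main arguments.

\section{Influences and noise stability}\label{sec:general}

From now on $\|\cdot\|$ and $\inr{\cdot,\cdot}$ denote the Euclidean norm and inner product. For matrices these are the Hilbert--Schmidt ones, and gradients refer to this inner product. The constants $c,C>0$ may change from line to line, and never depend on $N$ or on eigenvalue indices. We always take $N$ large.

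The first lemma holds for any family $X=(X_e)$ of $n$ independent variables. Let $X^{(e)}$ be obtained from $X$ by replacing only $X_e$ with $X'_e$.

\begin{lemma}\label{lem:max}
Let $f(X)$ be square integrable, with values in a Euclidean space. Then $\E\inr{f(X),f(X^{[k]})}$ is non-increasing in $k$, and
\[
\E\max_{l\le k}\|f(X^{[l]})-f(X)\|^2\le\frac{18k}{n}\sum_e\E\|f(X^{(e)})-f(X)\|^2 .
\]
\end{lemma}

The second lemma collects standard facts about the process $G$. Parts (a) and (b) are the basis of the method of \cite{Cha}, and (c) is the decomposition of \cite{LZ}.

\begin{lemma}\label{lem:OU}
\begin{enumerate}
\item[(a)] If $f(G(0))$ is square integrable, with values in a Euclidean space, then $\E\inr{f(G(0)),f(G(t))}=\sum_{d\ge0}w_de^{-dt}$ for some $w_d\ge0$.
\item[(b)] If $f$ is real and Lipschitz, then
\[
\E\big(f(G(s))-f(G(0))\big)^2=4\int_0^se^{-t}\,\E\inr{\nabla f(G(0)),\nabla f(G(t))}\,dt .
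\]
\item[(c)] If $f$ is real and smooth on the set of matrices with simple spectrum, then
\[
\E\sup_{t\le s}\big(f(G(t))-f(G(0))\big)^2\le36s\,\E\|\nabla f(G(0))\|^2 .
\]
Moreover, for each $i$ and $s$ there are standard Brownian motions $W,\hat W$, not independent, such that
\begin{equation}\label{eq:twoBM}
\mu_i(t)-\mu_i(0)=W(t)+\hat W(s-t)-\hat W(s),\qquad0\le t\le s .
\end{equation}
\end{enumerate}
\end{lemma}

\section{Random matrix results}\label{sec:rm}

Consider a solution of \eqref{eq:OU} that starts from a matrix with simple spectrum. Almost surely its eigenvalues never collide, and they solve Dyson's equation
\begin{equation}\label{eq:DBM}
d\lambda_i=2\,dW_i+\Big(\sum_{l\ne i}\frac2{\lambda_i-\lambda_l}-\lambda_i\Big)dt
\end{equation}
with independent standard Brownian motions $W_i$. Define $\gamma_i$ by $\frac1{2\pi}\int_{\gamma_i}^2\sqrt{4-x^2}\,dx=(i-\frac12)/N$, so that $\sqrt N(\gamma_i-\gamma_{i+1})\asymp\Delta_i$. An event holds with \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We quote the following consequence of Theorems 2.1 and 2.2 of Erd\H os, Yau and Yin.

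\begin{lemma}[\cite{EYY}]\label{lem:EYY}
Let $X$ be a Wigner matrix and $0<\eps<1/2$. With overwhelming probability, for all $i,a,b$ and all real $x$,
\[
|\lambda_i(X)-\sqrt N\gamma_i|\le N^\eps\Delta_i,\qquad \big|(X-x-\ii N^{\eps-1/2})^{-1}_{ab}\big|\le CN^{-1/2}.
\]
This is uniform over Wigner matrices with bounded $\sigma_0$ whose non-zero entries, divided by their standard deviations, satisfy the tail assumption with a common $\delta$.
\end{lemma}

We refer to the first bound as rigidity. For the GOE we need gap estimates without the factor $N^\eps$, at a prescribed index anywhere in the spectrum. For estimates of this kind in the bulk of the GUE, see Tao \cite{Tao}.

\begin{lemma}\label{lem:gaps}
Let $\mu_1>\dots>\mu_N$ be the eigenvalues of a GOE matrix. Then
\[
c\Delta_i\le\E(\mu_i-\mu_{i+1})\le C\Delta_i,\qquad1\le i<N .
\]
Moreover, if $D=\mu_i-\mu_l$ with $i<l$, then
\begin{equation}\label{eq:smallball}
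\E D^2\le6(\E D)^2\qquad\text{and}\qquad\PP(D\le x)\le4(x/\E D)^2\quad(x>0).
\end{equation}
\end{lemma}

As in \cite{TV}, we measure how crowded the spectrum is near $\lambda_j$ by
\[
Q_j(A)=\Delta_j^2\sum_{l\ne j}\big(\lambda_l(A)-\lambda_j(A)\big)^{-2}\in(0,\infty].
\]

\begin{lemma}\label{lem:supQ}
For the GOE, $\E\sum_{l\ne j}|\mu_l-\mu_j|^{-7/4}\le C\Delta_j^{-7/4}$. For any sequences $j$ and $s=O(\Delta_j^2)$, the random variables $\sup_{t\le s}Q_j(G(t))$ are tight.
\end{lemma}

We abbreviate $\Delta=\Delta_j$, $Q=Q_j$ and $P(A)=v_j(A)v_j(A)^\top$. Fix a smooth function $\chi:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$. For a constant $K\ge1$, define the regularized projection
\[
F(A)=\chi\big(Q(A)/K\big)P(A).
\]
For $e=(a,b)$, let $E_e$ be the matrix with ones at $(a,b)$ and $(b,a)$ and zeros elsewhere. Let $\partial_e$ be the derivative in the direction $E_e$. Finally, put
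\[
\psi=\frac1{\sqrt N\Delta}=\Big(\frac{\hj}N\Big)^{1/3}\le1,\qquad
\Lambda(A)=\sqrt N\,\sup_{x\in\R}\max_{a,b}\big|(A-x-\ii N^{-1/2})^{-1}_{ab}\big| .
\]

\begin{lemma}\label{lem:deriv}
The function $F$ is smooth. For all symmetric $A$, all $y\in\R$ and $1\le r\le5$,
\begin{align}
\sum_e\|\partial_eF(A)\|^2&\le C_K\Delta^{-2},\label{eq:grad}\\
\|\partial_e^rF(A+yE_e)\|&\le C_K\,\psi N^{-r/2}(1+y^2)^r\Lambda(A)^{2r}.\label{eq:higher}
\end{align}
For a Wigner matrix $X$ and fixed $q$, we have $\E\Lambda(X)^q\le N^{o(1)}$, with the uniformity of Lemma~\ref{lem:EYY}.
\end{lemma}

The last two lemmas say that $F$ is stable below $k_j$, and that the regularization is rarely active.

\begin{lemma}\label{lem:stable}
For a Wigner matrix and all $k\le n$, $\ \E\max_{l\le k}\|F(X^{[l]})-F(X)\|^2\le C_K\,k/k_j$.
\end{lemma}

\begin{lemma}\label{lem:tight}
For a Wigner matrix satisfying \eqref{eq:A}, $\ \lim_{K\to\infty}\limsup_N\PP(Q(X)>K)=0$.
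\end{lemma}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

We use Theorem \ref{thm:univ} and Lemma \ref{lem:tight}. Both are proved in Section \ref{sec:univ}, without appeal to Theorem \ref{thm:threshold}. Put
\[
\rho_X(k)=\E\inr{v_j,v_j^{[k]}}^2,\qquad\rho_G(t)=\E\inr{u_j(0),u_j(t)}^2 .
\]
The mean absolute overlap tends to $0$, or to $1$, exactly when $\rho_X(k)$ does. Since $\inr{P(A),P(A')}=\inr{v_j(A),v_j(A')}^2$, Lemma \ref{lem:max} shows that $\rho_X$ is non-increasing. Lemma \ref{lem:OU}(a) shows that $\rho_G(t)=\sum_dw_de^{-dt}$ with $w_d\ge0$ and $\sum_dw_d=1$. For fixed $\tau>0$, Theorem \ref{thm:univ} gives
\begin{equation}\label{eq:transfer}
\rho_X(\lfloor\tau k_j\rfloor)=\rho_G(s_\tau)+o(1),\qquad\text{where }s_\tau=(2+o(1))\tau\Delta^2 .
\end{equation}

We begin with collinearity. For unit vectors $v,w$ and any real $\alpha$,
\[
\|vv^\top-\alpha ww^\top\|^2\ge1-\inr{v,w}^4\ge1-|\inr{v,w}|=\tfrac12\min_\pm\|v\pm w\|^2 .
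\]
If $Q(X)\le K$ then $F(X)=P(X)$, and $F(X^{[l]})$ is always a multiple of $P(X^{[l]})$. Lemma~\ref{lem:stable} therefore gives
\begin{equation}\label{eq:collinear}
\E\max_{l\le k}\min_\pm\|v_j\pm v_j^{[l]}\|^2\le2\,\PP(Q(X)>K)+C_K\,k/k_j .
\end{equation}
If $k/k_j\to0$, let $N\to\infty$ and then $K\to\infty$. By Lemma \ref{lem:tight} the left side tends to zero.

We turn to orthogonality. By the symmetry $G\mapsto-G$, we may assume $j\le(N+1)/2$ when estimating $\rho_G$. Fix $m\ge1$ and take
\[
f=\lambda_j-\frac1m\sum_{l=j+1}^{j+m}\lambda_l .
\]
This function is Lipschitz. Almost everywhere $\nabla f=P-\Pi/m$, where $\Pi$ is an orthogonal projection. Hence
\[
\inr{\nabla f(A),\nabla f(A')}\ge\inr{P(A),P(A')}-2/m .
\]
Since $0\le f\le\lambda_j-\lambda_{j+m}$, Lemma \ref{lem:gaps} gives $\E f(G(0))^2\le Cm^2\Delta^2$. By Lemma \ref{lem:OU}(a) applied to $\nabla f$, the expectation under the integral in Lemma \ref{lem:OU}(b) is non-increasing in $t$. It follows that
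\[
(1-e^{-s})\big(\rho_G(s)-2/m\big)\le Cm^2\Delta^2 .
\]
With \eqref{eq:transfer}, this yields
\begin{equation}\label{eq:orthogonal}
\limsup_N\rho_X(\lfloor\tau k_j\rfloor)\le\frac2m+\frac{Cm^2}\tau .
\end{equation}
If $k/k_j\to\infty$, then by monotonicity $\limsup_N\rho_X(k)$ obeys this bound for all $\tau$ and $m$. So $\rho_X(k)\to0$.

It remains to prove the two converses. By \eqref{eq:transfer}, \eqref{eq:collinear} and \eqref{eq:orthogonal}, there are constants $\tau_0,\tau_1>0$ such that $\rho_G(s_{\tau_0})\ge1/2\ge\rho_G(s_{\tau_1})$ for large $N$. The function $\rho_G$ is non-increasing, and $\rho_G(t)^{1/t}$ is non-decreasing by Jensen's inequality. Therefore
\[
\min\big(\tfrac12,2^{-t/s_{\tau_0}}\big)\le\rho_G(t)\le\max\big(\tfrac12,2^{-t/s_{\tau_1}}\big).
\]
By \eqref{eq:transfer} again, for every fixed $\tau>0$,
\begin{equation}\label{eq:nontrivial}
0<\liminf_N\rho_X(\lfloor\tau k_j\rfloor)\le\limsup_N\rho_X(\lfloor\tau k_j\rfloor)<1 .
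\end{equation}
Since $\rho_X$ is monotone, $\rho_X(k)$ stays away from $0$ along any subsequence on which $k/k_j$ is bounded. It stays away from $1$ along any subsequence on which $k/k_j$ is bounded away from zero. This proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:max} and Lemma \ref{lem:OU}}

For Lemma \ref{lem:max}, condition on the order $e_1,\dots,e_n$. Let $f=\sum_Uf_U$ be the Hoeffding decomposition, indexed by sets $U$ of positions. Then $\E\inr{f(X),f(X^{[k]})}$ is the sum of $\E\|f_U\|^2$ over the sets $U$ that avoid $e_1,\dots,e_k$. This is non-increasing in $k$.

Let $g_l$ be obtained from $f(X^{[l]})$ by integrating out the coordinate $e_l$. The same operation applied to $f(X^{[l-1]})$ also gives $g_l$. Thus $f(X^{[l]})-f(X^{[l-1]})=\alpha_l-\beta_l$, where
\[
\alpha_l=f(X^{[l]})-g_l,\qquad\beta_l=f(X^{[l-1]})-g_l .
\]
The $\alpha_l$ are martingale differences for the filtration $\sigma(X,X'_{e_1},\dots,X'_{e_l})$. The $\beta_l$, read in decreasing order of $l$, are martingale differences for $\sigma(X',X_{e_l},\dots,X_{e_n})$. Both have second moment $\frac12\E\|f(X^{(e_l)})-f(X)\|^2$. Let $V$ be the sum of these moments over $l\le k$. By Doob's inequality, the maximal partial sum of the $\alpha_l$ has $L^2$ norm at most $2\sqrt V$. For the $\beta_l$ the bound is $4\sqrt V$, since an initial sum is a difference of two terminal sums. So the expectation in the lemma is at most $36V$. Averaging over the order finishes the proof.

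For Lemma \ref{lem:OU}, let $f=\sum_df_d$ be the Hermite expansion and $w_d=\E\|f_d\|^2$. The semigroup of $G$ multiplies $f_d$ by $e^{-dt}$, which gives (a). The gradient $\nabla f_d$ lies in the Hermite space of degree $d-1$, and $2\E\|\nabla f_d\|^2=dw_d$. Hence both sides of (b) equal $2\sum_dw_d(1-e^{-ds})$.

For (c), apply It\^o's formula to $f(G(t))$ and to $f(G(s-t))$. This is legitimate because $G$ is reversible and its spectrum stays simple. The drift terms cancel on subtraction, leaving
\[
f(G(t))-f(G(0))=\tfrac12\big(Z(t)+\hat Z(s-t)-\hat Z(s)\big).
\]
Here $Z$ and $\hat Z$ are continuous local martingales in the forward and backward filtrations, and their brackets grow at rate $4\|\nabla f\|^2$. Doob's inequality gives the stated bound. For $f=\lambda_i$ we have $\|\nabla f\|=1$, so $Z/2$ and $\hat Z/2$ are standard Brownian motions. \qed

\subsection{Proof of Lemma \ref{lem:gaps}}

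We first prove \eqref{eq:smallball}. On the convex set $\{\mu_1>\dots>\mu_N\}$, the eigenvalue density is proportional to $\prod_{a<b}(\mu_a-\mu_b)e^{-\|\mu\|^2/4}$. It remains log-concave when the factor $\mu_i-\mu_l$ is removed. By Pr\'ekopa's theorem, $D$ has density $xf(x)/\E U$, where $f$ is the log-concave density of some variable $U\ge0$. Such a variable has an increasing failure rate, so $\E U^r\le r!\,(\E U)^r$ and $\PP(U\le x)\le x/\E U$; see \cite[Chapter 2]{BP}. Therefore
\[
\E U\le\E D\le2\E U,\qquad\E D^2\le6(\E U)^2,\qquad\PP(D\le x)\le(x/\E U)^2,
\]
and \eqref{eq:smallball} follows.

Next we show that $g_i=\E(\mu_i-\mu_{i+1})$ is monotone up to a factor of two. Let $\mu'_1>\dots>\mu'_{N-1}$ be the eigenvalues of the minor of the GOE matrix $G$ obtained by deleting the first row and column. They interlace the $\mu_i$. Put $a_i=\E(\mu'_i-\mu_{i+1})$. The symmetry $G\mapsto-G$ gives $\E(\mu_i-\mu'_i)=a_{N-i}$, so
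\[
g_i=a_i+a_{N-i}.
\]
Let $G_\theta$ be $G$ with $\theta\ge0$ added to the $(1,1)$ entry, and let $q_l(\theta)$ be the absolute value of the first coordinate of $v_l(G_\theta)$. As $\theta$ goes from $0$ to $\infty$, the eigenvalue $\lambda_{i+1}(G_\theta)$ increases from $\mu_{i+1}$ to $\mu'_i$, with derivative $q_{i+1}(\theta)^2$. Hence
\[
a_i=\int_0^\infty\E\,q_{i+1}(\theta)^2\,d\theta .
\]
With respect to the GOE, the law of $G_\theta$ has a density proportional to $\exp(\theta A_{11}/2)$, and $A_{11}=\sum_l\lambda_lq_l^2$. So, given the eigenvalues of $G_\theta$, the vector $q$ has a density proportional to $\exp(\frac\theta2\sum_l\lambda_lq_l^2)$ on the positive part of the unit sphere. At a point with $q_l>q_{l+1}$, exchanging these two coordinates can only lower this density. Thus $\E q_l^2\ge\E q_{l+1}^2$, and $a_1\ge\dots\ge a_{N-1}$. In particular $a_i\le g_i\le2a_i$ for $i\le N/2$, and
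\begin{equation}\label{eq:mono}
g_l\le2g_i\qquad\text{for }i\le l\le N/2 .
\end{equation}

We also have $g_i\ge a_{N-1}=\E(\mu_1-\mu'_1)$ for every $i$. Restrict the non-negative quadratic form of $\mu_1-G$ to the plane spanned by the first coordinate vector and the top eigenvector of the minor. Its determinant is non-negative, which means that $(\mu_1-G_{11})(\mu_1-\mu'_1)\ge\xi^2$ with $\xi$ standard normal. By the Cauchy--Schwarz inequality, $(\E|\xi|)^2\le a_{N-1}\E\mu_1$. Since $\E\mu_1\le C\sqrt N$,
\begin{equation}\label{eq:bulklower}
g_i\ge cN^{-1/2}\qquad\text{for all }i .
\end{equation}

By \eqref{eq:mono}, rough information on eigenvalue locations is now enough. Put $x_i=\sqrt N\gamma_i$, and let $\mathcal N_N$ be the number of eigenvalues of $G$ above $x_i$. We claim that
\begin{equation}\label{eq:count}
\E(\mathcal N_N-i)^2\le Ci .
\end{equation}
Let $\mathcal N^U$ be the same count for the $N\times N$ GUE with entries of variance one. The expected spectral distribution function of the normalized GUE is uniformly within $C/N$ of the semicircle law \cite{GT}, so $\E\mathcal N^U=i+O(1)$. Its variance is at most its mean, because the GUE is determinantal with a projection kernel. We transfer this to the GOE as in \cite{ORo}. By Forrester and Rains \cite{FR}, the even-numbered points in the union of independent GOE spectra of sizes $N$ and $N+1$ form a GUE spectrum of size $N$. Thus $|\mathcal N_N+\mathcal N_{N+1}-2\mathcal N^U|\le1$. The first two terms are independent, and by interlacing their means differ by at most one. This proves \eqref{eq:count}.

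We use \eqref{eq:count} at $2i$ and $3i$, together with the tightness of $N^{1/6}(\mu_1-2\sqrt N)$ \cite{TW}. There is a constant $i_0\ge2$ such that, for each $i_0\le i\le N/8$, with probability at least $1/2$,
\[
\mu_1\le2\sqrt N+CN^{-1/6},\qquad\mu_i>x_{2i},\qquad\mu_{4i}\le x_{3i}.
\]
On this event $\mu_1-\mu_i\le Ci\Delta_i$ and $\mu_i-\mu_{4i}\ge ci\Delta_i$. Using \eqref{eq:smallball} for the first of these, we get
\[
\sum_{l<i}g_l\le Ci\Delta_i,\qquad\sum_{i\le l<4i}g_l\ge ci\Delta_i .
\]
By \eqref{eq:mono}, it follows that $g_i\asymp\Delta_i$ for $i_0\le i\le N/8$. For $i<i_0$, use $g_{i_0}/2\le g_i\le\sum_{l<i_0}g_l$. For $N/8<i\le N/2$, use \eqref{eq:bulklower} and $g_i\le2g_{\lfloor N/8\rfloor}$. The remaining indices follow from $g_i=g_{N-i}$. \qed

\subsection{Proof of Lemma \ref{lem:supQ}}

If $i$ lies between $j$ and $l$, then $\Delta_i\ge(1+|l-j|)^{-1/3}\Delta$. Lemma \ref{lem:gaps} thus gives $\E|\mu_l-\mu_j|\ge c|l-j|^{2/3}\Delta$. By \eqref{eq:smallball}, the variables $\xi_l=\Delta^2(\mu_l-\mu_j)^{-2}$ satisfy
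\[
\PP(\xi_l>x)\le\min(1,b_l/x),\qquad b_l=C|l-j|^{-4/3}.
\]
Hence $\E\xi_l^{7/8}\le8b_l^{7/8}\le C|l-j|^{-7/6}$. Summing over $l$ proves the first claim.

Let $h(x)=x/\log^2(x+e^2)$. It is subadditive because $h(x)/x$ decreases, and $0\le h'(x)\le\log^{-2}(x+e^2)$. Therefore
\[
\E h(Q)\le\sum_{l\ne j}\E h(\xi_l)\le\sum_{l\ne j}\left(\int_0^1\Big(\frac{b_l}x\Big)^{7/8}dx+\int_1^\infty\frac{b_l\,dx}{x\log^2(x+e^2)}\right)\le C .
\]
In particular $Q(G(0))$ is tight. Writing $d_l=\lambda_l-\lambda_j$, we have, wherever $Q$ is finite,
\begin{equation}\label{eq:gradQ}
\|\nabla Q\|^2=4\Delta^4\Big(\sum_{l\ne j}d_l^{-6}+\Big(\sum_{l\ne j}d_l^{-3}\Big)^2\Big)\le8\Delta^{-2}Q^3 .
\end{equation}
So $f=\log\log(Q+e^2)$ satisfies $\|\nabla f\|^2\le8\Delta^{-2}h(Q)$. By Lemma \ref{lem:OU}(c), the second moment of $\sup_{t\le s}|f(G(t))-f(G(0))|$ is at most $Cs\Delta^{-2}=O(1)$. This proves the second claim. \qed

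\subsection{Proof of Lemma \ref{lem:deriv} and Lemma \ref{lem:stable}}

Constants here may depend on $K$. In the proof of Lemma \ref{lem:deriv}, eigenvalues and eigenvectors are those of $A$. Put $d_l=\lambda_l-\lambda_j$ and
\[
S=\Delta\sum_{l\ne j}d_l^{-1}v_lv_l^\top,\qquad\text{so that }Q=\|S\|^2 .
\]
The functions $P$ and $S$ are smooth on the open set $\{Q<\infty\}$, and $F$ vanishes on the open set $\{Q>2K\}$. Hence $F$ is smooth, and we only need to bound its derivatives where $Q\le2K$. Write $E=E_e$. First order perturbation theory for $P$, and differentiation of $(A-\lambda_j)S=\Delta(I-P)$ and $PS=0$, give
\begin{equation}\label{eq:rules}
\begin{aligned}
\Delta\,\partial_eP&=-SEP-PES,\\
\Delta\,\partial_eS&=-SES+S^2EP+PES^2+\Tr(PEP)\,S^2 .
\end{aligned}
\end{equation}
The matrices $E_e$ are orthogonal and have squared norm at most $2$. So $\sum_e\inr{E_e,U}^2\le2\|U\|^2$ for every matrix $U$. It follows that
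\[
\sum_e\|\partial_eP\|^2=2\sum_{l\ne j}d_l^{-2}\sum_e\inr{v_l,E_ev_j}^2\le4Q\Delta^{-2},\qquad\sum_e(\partial_eQ)^2\le16Q^3\Delta^{-2},
\]
the latter by \eqref{eq:gradQ}. This proves \eqref{eq:grad}.

For the higher derivatives, let $\eta_0=N^{-1/2}$, $R(z)=(A-z)^{-1}$ and $\Lambda=\Lambda(A)$. For all $l$ and $a$,
\[
v_l(a)^2\le\eta_0\,\Im R_{aa}(\lambda_l+\ii\eta_0)\le\Lambda/N .
\]
In particular $\Lambda\ge1$; also $\Lambda\le N$ trivially. Call $P,S,S^2,\dots$ \emph{blocks}. Only bounded powers of $S$ will occur. Every block $U$ satisfies
\begin{equation}\label{eq:blocks}
\|U\|\le C,\qquad\sum_bU_{ab}^2\le C\Lambda/N,\qquad|U_{ab}|\le C\Lambda\Delta N^{-1/2}.
\end{equation}
Since $\Delta\ge N^{-1/2}$, all of this follows at once from the spectral decomposition, except for the last bound when $U=S$. For that case we use $|1/d-d/(d^2+\eta_0^2)|\le\eta_0/d^2$, which gives
\[
|S_{ab}|\le\Delta\,|\Re R_{ab}(\lambda_j+\ii\eta_0)|+\frac{\eta_0\Lambda Q}{N\Delta}\le\Lambda\Delta N^{-1/2}(1+\psi^2Q).
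\]

A \emph{word of length $r$} is a product $U_0EU_1\cdots EU_r$ in which the $U_i$ are blocks. For $r\ge1$, expanding each $E$ writes the word as a sum of at most $2^r$ matrices of rank at most one. By \eqref{eq:blocks}, its norm and the absolute value of its trace are at most
\[
C\frac\Lambda N\big(\Lambda\Delta N^{-1/2}\big)^{r-1}=C\psi\big(\Lambda\Delta N^{-1/2}\big)^r .
\]
A product of two blocks is a block or zero. By \eqref{eq:rules} and induction, $\Delta^r\partial_e^rP$ and $\Delta^r\partial_e^rS$ are therefore signed sums of a bounded number of terms of the following form: one word, possibly of length zero, times traces of words of positive length, with lengths adding up to $r$. As $\psi\le1$, we obtain
\[
\|\partial_e^rP\|+\|\partial_e^rS\|\le C\psi N^{-r/2}\Lambda^r,\qquad1\le r\le5 .
\]
The product and chain rules give the same bound for $Q=\|S\|^2$, and then for $F$.

To deduce \eqref{eq:higher}, it suffices to show that $\Lambda'=\Lambda(A+yE_e)$ is at most $16(1+y^2)\Lambda^2$. The resolvent identity gives $\Lambda'\le\Lambda+2|y|\Lambda\Lambda'/\sqrt N$. If $4|y|\Lambda\le\sqrt N$, then $\Lambda'\le2\Lambda$. Otherwise $\Lambda'\le N\le16y^2\Lambda^2$.

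Finally, $|\partial_\eta R_{ab}(x+\ii\eta)|\le(\Im R_{aa}\,\Im R_{bb})^{1/2}/\eta$. Hence $\eta\max_{a,b}|R_{ab}(x+\ii\eta)|$ is non-decreasing in $\eta$. By Lemma \ref{lem:EYY}, $\Lambda(X)\le CN^\eps$ with overwhelming probability. Since always $\Lambda\le N$, the moment bound follows. This completes the proof of Lemma \ref{lem:deriv}.

For Lemma \ref{lem:stable}, fix $e$ and let $X^0=X-X_eE_e$. By Taylor's formula and \eqref{eq:higher} with $r=2$, both
\[
F(X^{(e)})-F(X)-(X'_e-X_e)\,\partial_eF(X^0)\qquad\text{and}\qquad\partial_eF(X^0)-\partial_eF(X)
\]
have $L^2$ norm at most $\psi N^{-1+o(1)}$, uniformly in $e$. The matrix $X^0$ is independent of $(X_e,X'_e)$. Using \eqref{eq:grad} and $\psi^2=N^{-1}\Delta^{-2}$, we get
\[
\sum_e\E\|F(X^{(e)})-F(X)\|^2\le C\sum_e\E\|\partial_eF(X)\|^2+N^{o(1)}\psi^2\le C\Delta^{-2}.
\]
Now apply Lemma \ref{lem:max}. \qed

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

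The proof has three steps. We replace resampling by the flow \eqref{eq:OU}, run from a suitable Wigner matrix. We then couple the eigenvalue gaps of this flow with those of $G$. Last, we show that the gaps near the index $j$ determine the law of the overlap. In this section $0\le k=O(k_j)$ and $p=k/n=1-e^{-s}$, so both $p$ and $s$ are $O(\Delta^2)$.

Put $T=N^{-1/20}$. Let $\sigma_1=\sigma_0$ if $\sigma_0>0$, and $\sigma_1=1$ otherwise. We define a Wigner matrix $Y(0)$, independent of everything above. Its diagonal entries are centered Gaussian with variance $\sigma_1^2$. Its entry at an off-diagonal position $e$ has the law of $\exp(3T)\,b\,X_e$, where $b$ is an independent Bernoulli variable with mean $\exp(-6T)$. Let $Y(t)$ solve \eqref{eq:OU} from $Y(0)$. For off-diagonal $e$, a direct computation gives
\begin{equation}\label{eq:match}
\E Y_e(t)^2=1,\qquad\E Y_e(T)^3=\E X_e^3,\qquad\E Y_e(T)^4=\E X_e^4+O(T).
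\end{equation}

\begin{lemma}\label{lem:swap}
Assume \eqref{eq:A}. For fixed $K$ and a fixed integer $m\ge1$,
\[
\E\inr{F(X),F(X^{[k]})}^m-\E\inr{F(Y(T)),F(Y(T+s))}^m\to0 .
\]
\end{lemma}

\begin{lemma}\label{lem:couple}
The paths $y_l(t)=\lambda_l(Y(T+t))$ and $\mu_l(t)$, $1\le l\le N$, can be coupled so that, for every fixed $M$,
\[
\sup_{t\le s}\ \max_{|i-j|<M}\ \max_{l\ne i}\left|\frac{y_i(t)-y_l(t)}{\mu_i(t)-\mu_l(t)}-1\right|\to0\quad\text{in probability.}
\]
\end{lemma}

We now recall the eigenvector moment flow \cite[Theorem 2.3 and Section 3]{BY}, in our normalization. Let $c=(c_{il}(t))$ be symmetric, non-negative and continuous on $[0,s]$. Consider $m$ particles on the set of indices, with $\xi_i$ particles at $i$, such that a particle moves from $i$ to $l$ at total rate
\[
c_{il}(t)\,\xi_i(1+2\xi_l).
\]
Start all particles at $j$, and let $r_m(c)$ be the probability that they are all at $j$ at time $s$. For non-colliding paths $x=(x_i(t))$, put $c^x_{il}=2(x_i-x_l)^{-2}$.

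Given the eigenvalue paths $y$, the coordinates $z_i(t)=\inr{v_j(Y(T)),v_i(Y(T+t))}$, with signs chosen continuously, solve \eqref{eq:flow} with $M=N$ and with $y$ in place of $\cA$. The generator of this equation is $\frac12\sum_{i<l}c^y_{il}(z_i\partial_l-z_l\partial_i)^2$. On the monomials $\prod_iz_i^{2\xi_i}/(2\xi_i-1)!!$ it acts as the generator of the particle system acts on $\xi$. The particle generators have a common reversible measure, so the return probability does not depend on the direction of time. Consequently
\begin{equation}\label{eq:dual}
\E\big[\inr{v_j(Y(T)),v_j(Y(T+s))}^{2m}\,\big|\,y\big]=r_m(c^y).
\end{equation}
The same identity holds for $G$, and for the solution of \eqref{eq:flow}.

For a set of indices $I\ni j$, let $\pi_I(c)$ be the probability that a single particle started at $j$ leaves $I$ by time $s$.

\begin{lemma}\label{lem:rates}
For any two families of rates $c,c'$,
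\[
|r_m(c)-r_m(c')|\le m\,\pi_I(c)+m(2m+1)\int_0^s\sum_{i\in I}\sum_{l\ne i}|c_{il}-c'_{il}|\,dt .
\]
\end{lemma}

\begin{lemma}\label{lem:local}
With $I=\{i:|i-j|<M\}$, we have $\ \lim_{M\to\infty}\limsup_N\E\,\pi_I(c^\mu)=0$.
\end{lemma}

These four lemmas are proved below. We first deduce Lemma \ref{lem:tight}. By Lemmas \ref{lem:supQ} and \ref{lem:couple}, the variables $Q(Y(T))$ and $Q(Y(T+s))$ are tight. Lemma \ref{lem:swap} with $k=0$ and $m=1$ gives
\[
\PP(Q(X)\ge2K)\le1-\E\|F(X)\|^2\le\PP\big(Q(Y(T))>K\big)+o(1),
\]
and Lemma \ref{lem:tight} follows.

Since $F=P$ on $\{Q\le K\}$, we may now let $K\to\infty$ in Lemma \ref{lem:swap}. With \eqref{eq:dual}, this gives
\[
\E\inr{v_j,v_j^{[k]}}^{2m}=\E\,r_m(c^y)+o(1).
\]
Apply Lemma \ref{lem:rates} with $c=c^\mu$, $c'=c^y$ and $I=\{i:|i-j|<M\}$. By Lemma \ref{lem:couple}, the integral there is at most
\[
\eps_N\sum_{i\in I}s\,\Delta_i^{-2}\sup_{t\le s}Q_i(G(t)),
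\]
where $\eps_N\to0$ in probability. For fixed $M$ we have $\Delta_i\asymp\Delta$ on $I$, so the sum is tight by Lemma \ref{lem:supQ}. As $0\le r_m\le1$, we conclude that
\[
\limsup_N\E|r_m(c^y)-r_m(c^\mu)|\le m\limsup_N\E\,\pi_I(c^\mu).
\]
By Lemma \ref{lem:local}, the right side tends to zero as $M\to\infty$. Since $\E r_m(c^\mu)=\E\inr{u_j(0),u_j(s)}^{2m}$, the theorem holds for polynomial $h$. The general case follows by uniform approximation. \qed

\subsection{Proof of Lemma \ref{lem:swap}}

Let $k'$ be an independent binomial variable with parameters $n$ and $p$, and put $\tilde X=X^{[k']}$. The pair $(X^{[l]},X^{[l']})$ has the law of $(X,X^{[|l-l'|]})$. Lemma \ref{lem:stable} therefore gives
\[
\E\|F(\tilde X)-F(X^{[k]})\|^2\le C\,\E|k'-k|/k_j\le C\sqrt k/k_j\to0 .
\]
So we may replace $X^{[k]}$ by $\tilde X$, in which each entry is resampled independently with probability $p$. The pairs
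\[
\omega_e^0=(X_e,\tilde X_e),\qquad\omega_e^1=(Y_e(T),Y_e(T+s))
\]
are then all independent and centered.

We compare their joint moments. Let $e$ be off-diagonal. The second moments agree, because $1-p=e^{-s}$. For either pair, a joint moment of total degree $r\le4$ differs by $O(p)$ from the $r$-th moment of the first coordinate. By \eqref{eq:match}, the joint moments of the two pairs thus differ by $O(p)$ in degree three, and by $O(T+p)$ in degree four. For diagonal $e$ and $\sigma_0>0$, the second moments differ by $O(T+p)$.

Suppose first that $\sigma_0>0$. We interpolate as in \cite{KY}. For $\theta\in[0,1]$, form a pair of matrices $(H,\tilde H)$ by taking at each position, independently, $\omega_e^1$ with probability $\theta$ and $\omega_e^0$ otherwise. Both are Wigner matrices, and Lemma \ref{lem:EYY} applies to them uniformly in $\theta$. Put $\Psi=\inr{F(H),F(\tilde H)}^m$, and let $\Psi_e(\omega)$ be its value when the pair at $e$ is set to $\omega\in\R^2$. The function $\Psi_e$ is independent of $\omega_e^0$ and $\omega_e^1$, and
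\[
\frac d{d\theta}\E\Psi=\sum_e\E\big[\Psi_e(\omega_e^1)-\Psi_e(\omega_e^0)\big].
\]
By \eqref{eq:higher} and $\|F\|\le1$, a partial derivative of $\Psi_e$ of order $1\le r\le5$ at $\omega$ is bounded by $\psi N^{-r/2}$ times a fixed polynomial in $\|\omega\|$, $|H_e|$, $|\tilde H_e|$, $\Lambda(H)$ and $\Lambda(\tilde H)$. Expand $\Psi_e$ at the origin, to order four for off-diagonal $e$ and to order two for diagonal $e$. H\"older's inequality and the moment bound on $\Lambda$ give
\[
\Big|\frac d{d\theta}\E\Psi\Big|\le N^{2+o(1)}\psi\Big(\frac p{N^{3/2}}+\frac{T+p}{N^2}+\frac1{N^{5/2}}\Big)+N^{1+o(1)}\psi\Big(\frac{T+p}N+\frac1{N^{3/2}}\Big).
\]
We have $\sqrt N\psi p\le C\Delta\le CN^{-1/6}$ and $T+p\le2N^{-1/20}$. So the right side tends to zero, uniformly in $\theta$.

If $\sigma_0=0$, treat the off-diagonal positions in the same way, but put the Gaussian pairs $\sqrt\theta\,\omega_e^1$ on the diagonal. By Gaussian integration by parts, each diagonal position contributes to $\frac d{d\theta}\E\Psi$ a bounded linear combination of expected second derivatives of $\Psi_e$. Their total is at most $N^{o(1)}\psi$, which tends to zero by \eqref{eq:A}. \qed

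\subsection{Proof of Lemma \ref{lem:couple}}

We use the main homogenization theorem of Landon and Xian \cite[Section 1.1]{LX}, which extends a bulk estimate of Bourgade \cite{Bou} to all indices. Take two independent real symmetric matrices, each with independent centered entries on and above the diagonal. Assume that the entries have uniformly stretched-exponential tails, that their variances are bounded above and below by positive constants, and that the variances in each row sum to $N$. Let $x(t)$ and $x'(t)$ solve \eqref{eq:DBM} from the two spectra, with the same Brownian motions. Then for every $\eps>0$, with overwhelming probability, for all $i$ and $0<t<1/2$,
\begin{equation}\label{eq:LX}
|x_i(t)-x'_i(t)-w_i(t)|\le\frac{N^\eps\Delta_i}{Nt^3},\qquad w_i(t)=\frac{2\sinh t}N\sum_l\frac{x_l(0)-x'_l(0)}{D_t(\gamma_i,\gamma_l)},
\end{equation}
where
\[
D_t(a,b)=\big|b-a\cosh t-\ii\sqrt{4-a^2}\,\sinh t\big|^2=a^2+b^2-2ab\cosh t+4\sinh^2t .
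\]
To obtain this form from \cite{LX}, multiply space by $\sqrt N$, replace their time by $2t$, and evaluate the imaginary parts in their main term. We have also weakened their error term by using $t+\sqrt{4-\gamma_i^2}\ge t$.

On $[-2,2]^2$ we have $D_t\ge4(\cosh t-1)^2\ge t^4$, so $1/D_t$ is Lipschitz with constant $Ct^{-8}$. By rigidity, $\frac1N\sum_l|x_l(0)-x'_l(0)|\le N^{\eps-1/2}$. Hence $|w_i-w_{i+1}|\le CN^{\eps-1}t^{-7}\Delta_i$. It follows that, with overwhelming probability, for all $i<N$ and $T/2\le t\le2T$,
\begin{equation}\label{eq:gapclose}
\big|(x_i-x_{i+1})(t)-(x'_i-x'_{i+1})(t)\big|\le N^{-3/5}\Delta_i .
\end{equation}

The matrices $Y(0)$ and $G(0)$ meet the row sum condition only after multiplication by constants $\kappa=1+O(1/N)$. This is harmless. By Brownian scaling, the solution of \eqref{eq:OU} started from $\kappa Y(0)$ has the law of the process $\kappa e^{t'-t}Y(t')$, where $e^{2t'}-1=\kappa^{-2}(e^{2t}-1)$. Both the prefactor and $dt'/dt$ are $1+O(1/N)$, and the same applies to $G$. Next, \eqref{eq:twoBM} shows that, with overwhelming probability,
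\begin{equation}\label{eq:modulus}
|\mu_l(t)-\mu_l(t')|\le N^{\eps-1/2}\Delta\qquad\text{for all $l$ and all $t,t'\in[0,1]$ with }|t-t'|\le C\Delta^2/N .
\end{equation}
By a union bound over a grid of times, rigidity then holds for $G(t)$ simultaneously for all $t\in[0,1]$. So removing the prefactors from \eqref{eq:gapclose} costs only $O(N^{\eps-1}\Delta_i)$. After a shift of the time origin of the stationary process $G$, we obtain a coupling in which, with overwhelming probability,
\[
\big|(y_i-y_{i+1})(t)-(\mu_i-\mu_{i+1})(\phi(t))\big|\le N^{-1/2}\Delta_i\qquad(i<N,\ t\le s).
\]
Here $\phi$ is deterministic, $\phi(0)=0$ and $\phi'=1+O(1/N)$. In particular $|\phi(t)-t|\le C\Delta^2/N$ for $t\le s$.

Now let $|i-j|<M$ and $l\ne i$, and put $\Gamma_{il}=\sqrt N|\gamma_i-\gamma_l|$. Then
\[
c|i-l|^{2/3}\max(\Delta_i,\Delta_l)\le\Gamma_{il}\le C|i-l|^{4/3}\Delta_i .
\]
Summing the gap estimates and using \eqref{eq:modulus}, we find that
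\[
\big|(y_i-y_l)(t)-(\mu_i-\mu_l)(t)\big|\le N^{-2/5}\,\Gamma_{il}\qquad(t\le s).
\]
If $|i-l|\ge N^{1/10}$, rigidity gives $|\mu_i-\mu_l|\ge\Gamma_{il}/2$. Otherwise $\Gamma_{il}\le N^{1/5}\Delta_i$, while $|\mu_i-\mu_l|\ge\Delta_iQ_i(G(t))^{-1/2}$. In both cases the relative error is at most $2N^{-2/5}+N^{-1/5}\sup_{t\le s}Q_i(G(t))^{1/2}$. This tends to zero in probability by Lemma \ref{lem:supQ}. \qed

\subsection{Proof of Lemma \ref{lem:rates} and Lemma \ref{lem:local}}

For Lemma \ref{lem:rates}, couple the two systems so that, while they agree, each move is made jointly at the smaller of its two rates. As long as they agree and all particles are in $I$, they separate at rate at most $m(2m+1)\sum_{i\in I}\sum_{l\ne i}|c_{il}-c'_{il}|$. It remains to bound the probability that some particle of the $c$-system leaves $I$.

Modify that system by deleting every particle that jumps out of $I$. This does not change the first exit time. Since $\xi_l(1+2\xi_i)-\xi_i(1+2\xi_l)=\xi_l-\xi_i$, the modified system satisfies
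\[
\frac d{dt}\E\xi_i=\sum_{l\in I\setminus\{i\}}c_{il}(\E\xi_l-\E\xi_i)-\sum_{l\notin I}c_{il}\,\E\xi_i,\qquad i\in I .
\]
This is the forward equation of a single particle killed on leaving $I$. The expected number of deleted particles is thus $m\pi_I(c)$, and Lemma \ref{lem:rates} follows.

For Lemma \ref{lem:local}, let $J(t)$ be the position of a single particle with rates $c^\mu$. Rather than $J(t)$ itself, we follow $d_{J(t)}(t)$, where $d_l=\mu_l-\mu_j$. The singularities of the jump rates then cancel against those of the drift in \eqref{eq:DBM}, as they do for the observable of \cite{Bou}. The pair $(\mu,J)$ is a Markov process. For smooth $\varphi$, the drift of $\varphi(d_J)$ when $J=i$ is
\[
2\sum_{l\ne i}\frac{\varphi(d_l)-\varphi(d_i)}{(d_l-d_i)^2}+\varphi'(d_i)\Big(\sum_{l\ne i}\frac2{d_i-d_l}+\sum_{l\ne j}\frac2{d_l}-d_i\Big)+4\varphi''(d_i)\mathbf 1_{i\ne j}.
\]
Take $\varphi(x)=(x-\ii\eta)^{-1}$, where $\eta=L\Delta$ and $L\ge1$. The drift becomes
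\[
\frac2{(d_i-\ii\eta)^2}\Big(\sum_{l\ne i}\frac1{d_l-\ii\eta}-\sum_{l\ne j}\frac1{d_l}\Big)+\frac{d_i}{(d_i-\ii\eta)^2}+\frac{8\cdot\mathbf 1_{i\ne j}}{(d_i-\ii\eta)^3}.
\]
We have $|(d-\ii\eta)^{-1}-d^{-1}|\le\eta^{3/4}|d|^{-7/4}$. So the difference of the two sums has modulus at most $\eta^{3/4}\sum_{l\ne j}|d_l|^{-7/4}+2/\eta$. Put
\[
\Phi(x)=1-\eta\,\Im\varphi(x)=\frac{x^2}{x^2+\eta^2}.
\]
Whatever the value of $J$, the drift of $\Phi(d_J)$ is bounded in absolute value by
\[
2\eta^{-1/4}\sum_{l\ne j}|d_l|^{-7/4}+12\eta^{-2}+1 .
\]
By stationarity and Lemma \ref{lem:supQ}, this bound has expectation at most $CL^{-1/4}\Delta^{-2}+1$ at each time. The process $\Phi(d_J)$ is bounded and starts from $0$, and $\Phi(x)\ge1/2$ for $|x|\ge\eta$. Optional stopping and $s=O(\Delta^2)$ give
\[
\PP\Big(\sup_{t\le s}|d_{J(t)}(t)|>L\Delta\Big)\le CL^{-1/4}+2s .
\]
If $|J(t)-j|\ge M$ and $|d_{J(t)}(t)|\le L\Delta$, then at least $M$ other eigenvalues lie within $L\Delta$ of $\mu_j(t)$. In that case $Q(G(t))\ge M/L^2$. Hence
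\[
\E\,\pi_I(c^\mu)\le CL^{-1/4}+2s+\PP\Big(\sup_{t\le s}Q(G(t))\ge M/L^2\Big).
\]
Let $N\to\infty$, then $M\to\infty$ using Lemma \ref{lem:supQ}, and finally $L\to\infty$. \qed

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

Put $\cA_i^N(t)=N^{1/6}(\mu_i(tN^{-1/3})-2\sqrt N)$. By \eqref{eq:twoBM} and Brownian scaling, the increments of $\cA_i^N$ on a compact interval are sums of increments of two standard Brownian motions. These processes are therefore tight, and $(\cA_i^N)_{i\le M}$ converges in law to $(\cA_i)_{i\le M}$ uniformly on compact intervals. By Lemma \ref{lem:supQ}, the supremum of $(\cA_i^N-\cA_{i+1}^N)^{-1}$ over a compact interval is tight. So the limiting curves almost surely do not meet, and \eqref{eq:flow} is well posed. Its solution stays on the unit sphere.

Let $s$ be any sequence with $sN^{1/3}\to2\tau$. Let $c^M_{il}=c^\mu_{il}$ if $i,l\le M$, and $c^M_{il}=0$ otherwise. We claim that
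\begin{equation}\label{eq:trunc}
\lim_{M\to\infty}\limsup_N\E|r_m(c^\mu)-r_m(c^M)|=0 .
\end{equation}
Fix $M_0$, and apply Lemma \ref{lem:rates} with $I=\{i:|i-j|<M_0\}$ and $M>j+M_0$. For $i\in I$ and $l>M$, the ordering of the eigenvalues gives $(M-i)\Delta_i^2(\mu_i-\mu_l)^{-2}\le Q_i$. Thus
\[
\int_0^s\sum_{l>M}c^\mu_{il}\,dt\le2\left(\frac{\sup_{t\le s}Q_i(G(t))}{M-i}\right)^{1/8}\cdot\Delta_i^{-1/4}\int_0^s\sum_{l\ne i}|\mu_i-\mu_l|^{-7/4}\,dt .
\]
By Lemma \ref{lem:supQ}, the supremum is tight and the factor after the dot has bounded expectation. So the left side tends to zero in probability as $M\to\infty$, uniformly in large $N$. Letting $M_0\to\infty$ afterwards and using Lemma \ref{lem:local}, whose proof needs only $s=O(\Delta^2)$, we obtain \eqref{eq:trunc}.

The expressions $(\mu_i-\mu_l)^{-2}dt$ are unchanged by the rescaling from $\mu$ to $\cA^N$. Hence $r_m(c^M)$ is the return probability at time $sN^{1/3}$ for the particle system driven by $(\cA_i^N)_{i\le M}$. It is given by a finite system of linear differential equations. It is therefore a bounded function of the paths and of the final time, continuous wherever the paths do not meet. By \eqref{eq:dual} for the equation \eqref{eq:flow},
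\[
\lim_N\E\,r_m(c^M)=\E\,z_j^M(2\tau)^{2m}.
\]
Together with \eqref{eq:trunc}, this shows that the two limits
\[
\lim_N\E\inr{u_j(0),u_j(s)}^{2m}\qquad\text{and}\qquad\lim_{M\to\infty}\E\,z_j^M(2\tau)^{2m}
\]
exist and are equal, for every $m$. All these variables take values in $[0,1]$, so both families converge in law to the same measure $\nu_{j,\tau}$.

If $k/N^{5/3}\to\tau$, then $s=-\log(1-k/n)$ satisfies $sN^{1/3}\to2\tau$. Condition \eqref{eq:A} holds because $j$ is fixed. Theorem \ref{thm:univ} now gives the convergence of $\inr{v_j,v_j^{[k]}}^2$, and \eqref{eq:nontrivial} gives $0<\bar\nu_j(\tau)<1$.

Finally, Lemma \ref{lem:OU}(b) with $f=\lambda_j$ reads
\[
\E\big(\cA_j^N(2\tau)-\cA_j^N(0)\big)^2=8\int_0^\tau e^{-2rN^{-1/3}}\rho_G(2rN^{-1/3})\,dr .
\]
The squared increment on the left is uniformly integrable by \eqref{eq:twoBM}. The integrand on the right is bounded by $1$ and converges to $\bar\nu_j(r)$. This proves \eqref{eq:profile}. \qed

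\end{document}
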